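# An elementary proof of fractional-moment localization near fluctuation boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel, Naboko, Stollmann and Stolz proved that fractional moments of the resolvent of a continuum random Schrödinger operator decay exponentially near a fluctuation boundary, without a covering condition. We give a short real-variable proof based on integration by parts, the Poincaré inequality on a cube, and the Cauchy–Schwarz inequality. The same proof covers every dimension and Hölder continuous coupling distributions.

## 1. Introduction

Let $|x|$ be the maximum norm on $\mathbb R^d$. Let $\Lambda_r(x)$ be the open cube of side $r$ centred at $x$, and let $\chi_x$ be the indicator of $\Lambda_1(x)$. In $L^2(\mathbb R^d)$ consider
$$
H_0=-\Delta+V_0,\qquad H=H(\omega)=H_0+V_\omega,\qquad V_\omega=\sum_{\alpha\in\mathcal I}\eta_\alpha U_\alpha .
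$$
Throughout, we assume:

- $V_0$ is real, and $\mathcal I\subset\mathbb R^d$ is uniformly discrete;
- $0\le U_\alpha\le C_U\chi_{\Lambda_{R_U}(\alpha)}$, with $C_U,R_U$ independent of $\alpha$;
- the couplings $\omega=(\eta_\alpha)_{\alpha\in\mathcal I}$ are independent, with values in $[0,\eta_{\max}]$.

For open $G\subset\mathbb R^d$, let $H^G$ be the Dirichlet restriction of $H$ to $G$. Put
$$
U=\sum_\alpha U_\alpha,\qquad E_0=\inf\sigma(H_0),\qquad E_F=\inf\sigma(H_0+\eta_{\max}U).
$$

### The known result

**Theorem A** ([BNSS, Theorem 1]). *Let $d\le3$ and $V_0\in L^2_{\rm loc,unif}(\mathbb R^d)$. Suppose that the $\eta_\alpha$ have uniformly bounded densities, that $U_\alpha\ge c_U\chi_{\Lambda_{r_U}(\alpha)}$ with $c_U,r_U>0$, and that $E_F>E_0$. Suppose also that for some $m\in(0,2)$, all large $L$ and all $x\in\mathbb Z^d$,*
$$
\mathbb P\big(\sigma(H^{\Lambda_L(x)})\cap[E_0,E_0+L^{-m}]\neq\emptyset\big)\le L^{-42d}.
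$$
*Then there are $\delta,\mu>0$, $s\in(0,1)$ and $C<\infty$ such that, for all open $G$ and all $x,y\in\mathbb R^d$,*
$$
\sup_{E\in[E_0,E_0+\delta],\ \varepsilon>0}\mathbb E\,\|\chi_x(H^G-E-i\varepsilon)^{-1}\chi_y\|^s\le Ce^{-\mu|x-y|}.
$$

The fractional moment method was introduced for lattice operators by Aizenman and Molchanov [AM]; see also [ASFH]. Aizenman, Elgart, Naboko, Schenker and Stolz [AENSS] extended it to the continuum, assuming bounded densities and the covering condition $\inf U>0$. Theorem A removes the covering condition at the bottom of the spectrum.

The simplest previous proof of Theorem A that I know is the original one; see [St, §8] for a survey. The later continuum results [FW] and [HSS] assume, respectively, the covering condition and $d=1$. Multiscale analysis handles more singular distributions, but on its own gives only subexponential decay in expectation [GK1, GK2].

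The proof in [BNSS] rests on a weak-$L^1$ theorem for resolvents of maximally dissipative operators. That theorem goes back to Naboko and is proved in [AENSS] using the vector-valued Hilbert transform. The proof also needs:

- Combes–Thomas estimates in operator norm and in Hilbert–Schmidt norm;
- a separate a priori bound on fractional moments;
- a geometric resolvent inequality with three correlated factors, decoupled by resampling inside a sum over six impurity sites.

### What is new

The proof below uses none of these ingredients. It also gives a stronger statement.

**Theorem 1.** *Let $d\ge1$, $m\in(0,2)$ and $\gamma\in(0,1]$. Suppose that $E_F>E_0$ and that, for some constants $C_0$ and $M$,*
$$
\int|V_0||\psi|^2\le\tfrac12\|\nabla\psi\|^2+C_0\|\psi\|^2\quad\text{for all }\psi\in H^1(\mathbb R^d),\tag{1}
$$
$$
\mathbb P(\eta_\alpha\in J)\le M|J|^\gamma\quad\text{for all }\alpha\text{ and all intervals }J.\tag{2}
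$$
*Then there is $L_0$ with the following property. Suppose that for one integer $L\ge L_0$,*
$$
\mathbb P\big(\inf\sigma(H^{\Lambda_L(x)})\le E_0+L^{-m}\big)\le L^{-20d/\gamma}\quad\text{for all }x\in\mathbb Z^d.\tag{3}
$$
*Then for all open $G$, all $E\le E_0+\frac14L^{-m}$, all $\varepsilon>0$ and all $x,y\in\mathbb R^d$,*
$$
\mathbb E\,\|\chi_x(H^G-E-i\varepsilon)^{-1}\chi_y\|^{\gamma/2}\le 2^{d+4}e^{L}\,2^{-|x-y|/L}.\tag{4}
$$
*The threshold $L_0$ depends only on $d,m,\gamma,C_0,M,\eta_{\max},C_U,R_U,E_0,E_F$ and the minimal spacing of $\mathcal I$.*

**Theorem 1 implies Theorem A.** On a unit cube, $\int|V_0||\psi|^2\le\|V_0\|_{L^2}\|\psi\|_{L^4}^2$. For $d\le3$ the embedding $H^1\subset L^4$ on the cube is compact, so $\|\psi\|_{L^4}^2\le\theta\|\nabla\psi\|_{L^2}^2+C_\theta\|\psi\|_{L^2}^2$ for every $\theta>0$. Summing over cubes gives (1).

Bounded densities give (2) with $\gamma=1$. Since $H^{\Lambda_L(x)}\ge E_0$ and $42d\ge20d$, condition (3) holds for all large $L$. Fixing one such $L\ge L_0$ gives Theorem A with $s=\frac12$, $\delta=\frac14L^{-m}$ and $\mu=(\log2)/L$. ∎

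The authors of [BNSS] note that $d>3$ could be handled by further resolvent expansions. They mention Hölder continuous distributions as a possible extension, and I know of no earlier proof of that case. A reader interested only in Theorem A can set $\gamma=1$ throughout.

### The idea

We compare the resolvent at the centre of a large box with the resolvent on the whole box. If the former is not much smaller, a cutoff produces a trial function of low energy (Lemma 2).

This has two consequences. First, the event is rare, by (3). Second, the solution has a sizeable average against some bump $U_\alpha$ (Lemma 3).

Such a solution can be abnormally large only for a small set of values of $\eta_\alpha$, because solutions at separated values are almost orthogonal (Lemma 4). The rare event therefore carries only a small share of the fractional moment (Proposition 5). Iterating this statement gives (4).

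**Credit.** Iterating a local inequality for fractional moments is the strategy of [AM, ASFH]. The weighted identity in Lemma 2 is Agmon's [Ag]. The use of $E_F>E_0$ in place of a covering condition comes from [BNSS]. Lemma 4 is a quantitative form of the orthogonality of Birman–Schwinger eigenvectors, combined with the usual count of almost orthogonal vectors. The comparison of two configurations in Proposition 5 is related to resampling [AENSS, BNSS], and it plays the role of the lattice decoupling inequalities of [AM, ESS]. No result from these works is assumed.

## 2. Conventions

Subtracting a constant from $V_0$, we may assume that $E_0=0$. The function $U$ is bounded, so after rescaling the $U_\alpha$ and the $\eta_\alpha$ by reciprocal factors we may also assume that $0\le U\le1$.

Constants $C,c>0$, and the meaning of "$L$ large", depend only on the parameters listed in Theorem 1. In particular, $C$ and $c$ do not depend on $L$. Inner products are linear in the second argument, and functions on $G$ are extended by zero.

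Let
$$
q_0(\psi)=\int|\nabla\psi|^2+V_0|\psi|^2,\qquad q_\omega(\psi)=q_0(\psi)+\int V_\omega|\psi|^2\ \ge\ q_0(\psi).
$$
The operator $H^G(\omega)$ is defined by the form $q_\omega$ on $H^1_0(G)$. Its domain $\mathcal D$ does not depend on $\omega$, because $V_\omega$ is bounded. We write
$$
s=\gamma/2,\qquad N=L^{d/\gamma}\ge L^d,\qquad \kappa=\tfrac12L^{-m/2}.
$$

Fix $G$, a point $y\in\mathbb R^d$, and $z=E+i\varepsilon$ with $E\le\kappa^2$ and $\varepsilon>0$. Put $R=R(\omega)=(H^G(\omega)-z)^{-1}$. By the resolvent identity, $R$ is norm continuous in any finite set of couplings. It is also strongly continuous in the product topology, so the norms below are measurable.

Until Section 5, fix $x\in\mathbb Z^d$ and put
$$
\Lambda=\Lambda_{2L}(x),\qquad w(p)=\big(e^{-\kappa|p-x|}-e^{-\kappa L/3}\big)_+ .
$$
The weight $w$ is Lipschitz, takes values in $[0,1]$, and has compact support in $\Lambda_L(x)$.

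## 3. Three deterministic lemmas

**Lemma 2 (no decay implies low energy).** *Let $L$ be large. Suppose that $u\in\mathcal D$ and $\phi=(H^G(\omega)-z)u$ satisfy*
$$
\|\chi_\Lambda u\|\le1,\qquad\|\chi_\Lambda\phi\|\le e^{-L},\qquad\|\chi_xu\|\ge N^{-3}.\tag{5}
$$
*Then $\psi=wu\in H_0^1(\Lambda_L(x))$ satisfies $\|\psi\|\ge\frac12N^{-3}$ and $q_\omega(\psi)\le L^{-m}\|\psi\|^2$.*

*Proof.* Since $0<m<2$, we have $\kappa\to0$ and $\kappa L\to\infty$ as $L\to\infty$. Thus $w\ge\frac12$ on $\Lambda_1(x)$ for large $L$, which gives the first claim.

Test the equation for $u$ against $w^2u\in H^1_0(G)$ and take real parts. Using
$$
|\nabla(wu)|^2=\operatorname{Re}\big(\nabla(w^2\bar u)\cdot\nabla u\big)+|\nabla w|^2|u|^2,
$$
where gradients carry the Euclidean norm, we get
$$
q_\omega(\psi)=E\|\psi\|^2+\|u\nabla w\|^2+\operatorname{Re}\langle w^2u,\phi\rangle .
$$
Almost everywhere, $|\nabla w|\le\kappa(w+e^{-\kappa L/3})\chi_\Lambda$. Hence $E\le\kappa^2$ and (5) give
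$$
q_\omega(\psi)\le3\kappa^2\|\psi\|^2+2\kappa^2e^{-2\kappa L/3}+e^{-L}.
$$
The last two terms decay faster than any power of $L$. For large $L$ their sum is therefore at most $\frac14\kappa^2N^{-6}\le\kappa^2\|\psi\|^2$. Since $4\kappa^2=L^{-m}$, the second claim follows. ∎

**Lemma 3 (low-energy functions meet the bumps).** *There are $c>0$ and a tiling $\mathcal Q$ of $\mathbb R^d$ by cubes of a fixed side $h\le1$ such that every $\psi\in H^1(\mathbb R^d)$ with $q_0(\psi)\le\frac12E_F\|\psi\|^2$ satisfies*
$$
\sum_{\alpha\in\mathcal I}\sum_{Q\in\mathcal Q}\Big|\int_QU_\alpha\psi\Big|\ge c\|\psi\|.
$$

*Proof.* Let $\|\psi\|=1$ and put $c_0=E_F/(4\eta_{\max})>0$. By the definition of $E_F$,
$$
q_0(\psi)+\eta_{\max}\langle\psi,U\psi\rangle\ge E_F,
$$
so $\langle\psi,U\psi\rangle\ge2c_0$. By (1), $\|\nabla\psi\|^2\le E_F+2C_0$.

Fix $h\le1$ with $h(E_F+2C_0)^{1/2}\le c_0$. Let $\psi_h$ equal the mean of $\psi$ on each cube $Q\in\mathcal Q$. Then $|\psi_h|\le h^{-d/2}$, and the Poincaré inequality gives $\|\psi-\psi_h\|\le h\|\nabla\psi\|\le c_0$. Therefore
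$$
2c_0\le|\langle\psi-\psi_h,U\psi\rangle|+|\langle\psi_h,U\psi\rangle|\le c_0+h^{-d/2}\sum_{\alpha,Q}\Big|\int_QU_\alpha\psi\Big| .
$$
Take $c=c_0h^{d/2}$. ∎

The next lemma replaces the weak-$L^1$ theorem.

**Lemma 4 (few resonant couplings).** *In a Hilbert space, let $A$ be self-adjoint, let $P$ be an orthogonal projection, and let $0\le W\le P$. Fix a vector $a$ with $\|a\|\le1$, a number $z\in\mathbb C$, and $b,\rho>0$. Let $T$ be the set of $\lambda\in\mathbb R$ for which some $v\in\operatorname{dom}A$, with $r=(A+\lambda W-z)v$, satisfies*
$$
Pr=r,\qquad\|r\|<\rho,\qquad\|Pv\|\le1,\qquad|\langle a,Wv\rangle|\ge b .
$$
*Then $T$ is covered by at most $2/b^2$ intervals of length $16\rho/b^2$.*

*Proof.* Let $\lambda_1,\dots,\lambda_n\in T$ have mutual distances at least $8\rho/b^2$. Choose corresponding vectors $v_j,r_j$, with phases such that $\langle a,Wv_j\rangle\ge b$. By the symmetry of $A$,
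$$
\langle v_j,r_k\rangle-\langle r_j,v_k\rangle=(\lambda_k-\lambda_j)\langle v_j,Wv_k\rangle-(z-\bar z)\langle v_j,v_k\rangle .
$$
The left side has modulus at most $2\rho$, because $|\langle v_j,r_k\rangle|=|\langle Pv_j,r_k\rangle|\le\rho$ for all $j,k$.

Taking $j=k$ gives $|z-\bar z|\,\|v_j\|^2\le2\rho$. By Cauchy–Schwarz, the last term on the right then has modulus at most $2\rho$ for all $j,k$. Consequently
$$
|\langle v_j,Wv_k\rangle|\le\frac{4\rho}{|\lambda_j-\lambda_k|}\le\frac{b^2}2\qquad(j\ne k).
$$
Also $\langle v_j,Wv_j\rangle\le1$ and $\langle a,Wa\rangle\le1$. Cauchy–Schwarz for the form $\langle\cdot,W\cdot\rangle$ now gives
$$
n^2b^2\le\Big|\Big\langle a,W\sum_jv_j\Big\rangle\Big|^2\le\sum_{j,k}\langle v_j,Wv_k\rangle\le n+\frac{n^2b^2}2 .
$$
Thus $n\le2/b^2$. If the family is chosen with $n$ maximal, every point of $T$ lies within $8\rho/b^2$ of some $\lambda_j$. ∎

## 4. The one-step inequality

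Define
$$
X=\|\chi_xR\chi_y\|,\qquad Y=\|\chi_\Lambda R\chi_y\|+e^L\|\chi_\Lambda\chi_y\| .
$$
Then $X\le Y$. The second term in $Y$ vanishes when $y$ is far from $x$. Including it makes a separate a priori bound unnecessary.

**Proposition 5.** *If $L$ is large and (3) holds, then $\mathbb E X^s\le CL^{-3d/2}\,\mathbb E Y^s$.*

*Proof.* Let $S=\mathcal I\cap\Lambda_{L+R_U}(x)$, so that $\#S\le CL^d$. If $\alpha\notin S$, then $U_\alpha$ vanishes on $\Lambda_L(x)$. If $\alpha\in S$ and $L\ge2R_U$, then $0\le U_\alpha\le\chi_\Lambda$.

Freeze the couplings outside $S$ and regard $\omega$ as a point of the compact cube $\Omega_S=[0,\eta_{\max}]^S$. Write $\mathbb P_S$ and $\mathbb E_S$ for probability and expectation on $\Omega_S$. By independence, it suffices to prove the inequality for $\mathbb E_S$.

Choose $\hat\omega\in\Omega_S$ minimizing the continuous function $Y$, and put
$$
Y_0=Y(\hat\omega),\qquad D=\{\omega\in\Omega_S:\ X>N^{-3}Y\}.
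$$
Outside $D$ we have $X^s\le N^{-3s}Y^s=L^{-3d/2}Y^s$. Since $X\le Y$ and $Y_0^s\le\mathbb E_SY^s$, it remains to show that
$$
\mathbb E_S(\mathbf 1_DY^s)\le CL^{-3d/2}\,Y_0^s.\tag{6}
$$

**Step 1: $D$ is rare, and on $D$ the solution meets a bump.**

Let $\omega\in D$. Then $Y(\omega)\ge X(\omega)>0$. Choose $\phi=\chi_y\phi\in L^2(G)$ with $\|\phi\|=1/Y(\omega)$ such that $u=R(\omega)\phi$ satisfies $\|\chi_xu\|\ge N^{-3}$. The definition of $Y$ gives the other two conditions in (5).

By Lemma 2, $wu$ is a nonzero trial function for $H^{\Lambda_L(x)}(\omega)$ with Rayleigh quotient at most $L^{-m}$. This operator depends only on the couplings in $S$, so (3) gives
$$
\mathbb P_S(D)\le N^{-20}.\tag{7}
$$

For large $L$ we have $L^{-m}\le E_F/2$, so Lemma 3 applies to $wu$. A pair $(\alpha,Q)$ can contribute to the sum in that lemma only if $\alpha\in S$ and $Q$ meets $\Lambda_{R_U}(\alpha)$. These pairs form a deterministic set $\Pi$ with $\#\Pi\le CL^d\le CN$. Since $\|wu\|\ge\frac12N^{-3}$, some $(\alpha,Q)\in\Pi$ satisfies
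$$
|\langle w\chi_Q,U_\alpha u\rangle|\ge3b,\qquad\text{where } b=cN^{-4}\le1 .\tag{8}
$$

**Step 2: on $D$, $Y$ is seldom much larger than its minimum.**

We claim that
$$
\mathbb P_S\big(D\cap\{Y_0\le\tau Y\}\big)\le CN^{17}\tau^\gamma\qquad\text{for all }\tau>0.\tag{9}
$$
If $\tau>b$, then $N^{17}\tau^\gamma\ge N^{17}b\ge c$, and (9) is trivial. So let $\tau\le b$.

Let $\omega$ belong to the event in (9), and take $\phi$, $u$ and $(\alpha,Q)$ from Step 1. Put
$$
\hat u=R(\hat\omega)\phi,\qquad v=\tfrac12(u-\hat u).
$$
Then $\|\chi_\Lambda\hat u\|\le Y_0/Y(\omega)\le\tau$. The source $\phi$ cancels in the equation for $v$:
$$
r:=(H^G(\omega)-z)v=\tfrac12(V_{\hat\omega}-V_\omega)\hat u .
$$
We have $|V_{\hat\omega}-V_\omega|\le\eta_{\max}\chi_\Lambda$ and $\|w\chi_Q\|\le1$. Together with (5), (8) and $\tau\le b\le1$, this gives
$$
\chi_\Lambda r=r,\qquad\|r\|<\eta_{\max}\tau,\qquad\|\chi_\Lambda v\|\le1,\qquad|\langle w\chi_Q,U_\alpha v\rangle|\ge b.\tag{10}
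$$

For each $(\alpha,Q)\in\Pi$, let $T_{\alpha,Q}$ be the set of all $\omega\in\Omega_S$ for which *some* $v\in\mathcal D$, with $r=(H^G(\omega)-z)v$, satisfies (10). We have just shown that these sets cover the event in (9). Each is open in $\Omega_S$, hence measurable, because the same $v$ works for nearby $\omega$.

Fix $(\alpha,Q)\in\Pi$ and all couplings except $\lambda=\eta_\alpha$. Apply Lemma 4 in $L^2(G)$ with
$$
A=H^G\big|_{\eta_\alpha=0},\qquad W=U_\alpha,\qquad P=\chi_\Lambda,\qquad a=w\chi_{Q\cap G},\qquad\rho=\eta_{\max}\tau .
$$
By (2) and Fubini's theorem,
$$
\mathbb P_S(T_{\alpha,Q})\le\frac{2M}{b^2}\Big(\frac{16\eta_{\max}\tau}{b^2}\Big)^\gamma\le Cb^{-4}\tau^\gamma\le CN^{16}\tau^\gamma .
$$
Summing over the at most $CN$ pairs in $\Pi$ proves (9).

**Step 3: integration.**

If $Y_0=0$, letting $\tau\to0$ in (9) gives $\mathbb P_S(D)=0$, and (6) holds. Otherwise, use (7) together with (9) for $\tau=Y_0t^{-1/s}$. Since $\gamma=2s$,
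$$
\begin{aligned}
\mathbb E_S(\mathbf 1_DY^s)&=\int_0^\infty\mathbb P_S\big(D\cap\{Y^s\ge t\}\big)\,dt\\
&\le\int_0^\infty\min\big\{N^{-20},\,CN^{17}Y_0^{2s}t^{-2}\big\}\,dt
=2\sqrt C\,N^{-3/2}Y_0^s .
\end{aligned}
$$
Here we used $\int_0^\infty\min\{p,Kt^{-2}\}\,dt=2\sqrt{pK}$. As $N\ge L^d$, this proves (6). ∎

## 5. Proof of Theorem 1

For $x\in\mathbb Z^d$ put $f(x)=\mathbb E\|\chi_xR\chi_y\|^s$. Trivially $f\le\varepsilon^{-s}$.

Up to a null set, $\Lambda_{2L}(x)$ is covered by the $(2L+1)^d$ unit cubes centred at the points $x'\in\mathbb Z^d$ with $|x'-x|\le L$. Since $t\mapsto t^s$ is subadditive,
$$
\mathbb EY^s\le(2L+1)^d\max_{|x'-x|\le L}f(x')+e^L\,\mathbf 1_{\{|x-y|\le2L\}} .
$$
Choose $L_0$ so that, for all $L\ge L_0$, the largeness conditions above hold and $CL^{-3d/2}(2L+1)^d\le\frac12$, with $C$ from Proposition 5. That proposition then gives, for every $x\in\mathbb Z^d$,
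$$
f(x)\le\tfrac12\max_{|x'-x|\le L}f(x')+e^L\,\mathbf 1_{\{|x-y|\le2L\}} .
$$
Iterating $k$ times,
$$
f(x)\le2^{-k}\varepsilon^{-s}+e^L\sum_{n=0}^{k-1}2^{-n}\,\mathbf 1_{\{|x-y|\le(n+2)L\}} .
$$
Letting $k\to\infty$ removes the dependence on $\varepsilon$ and leaves
$$
f(x)\le8e^L\,2^{-|x-y|/L}.
$$

Finally, for arbitrary $x\in\mathbb R^d$, the cube $\Lambda_1(x)$ is covered up to a null set by at most $2^d$ unit cubes with centres in $\mathbb Z^d$ at distance less than $1$ from $x$. Subadditivity gives (4). ∎

**Remark.** Under the hypotheses of Theorem A, spectral and exponential dynamical localization follow from the resolvent bound as explained in [BNSS, §3] and [AENSS, §2]. That deduction is unchanged. In the additional cases covered by Theorem 1, only the resolvent bound (4) is claimed here.
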